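\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Short proofs of the boundedness and density criteria for max-stable tessellations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A stationary max-stable random field on $\bbZ^d$ or $\bbR^d$ divides its parameter space into cells. Dombry and Kabluchko showed that the boundedness of a cell is decided by the conservative/dissipative decomposition of the field, and the positivity of its density by the positive/null decomposition. We give short proofs of both theorems under the original assumptions. We let translations act on pairs formed by one spectral function and the maximum of all the others. This action preserves a $\sigma$-finite product measure. The first theorem then follows from an exchange of integrals, and the second from Fatou's lemma and the pointwise ergodic theorem. No structure theory of max-stable processes is needed.
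\end{abstract}

\section{Introduction}

Max-stable random fields are the limits of rescaled pointwise maxima of independent copies of a random field, and are standard models for spatial extremes; see de Haan and Ferreira \cite{dHF06}. We consider a sample continuous max-stable field $\eta$ with unit Fr\'echet margins on $\cX=\bbZ^d$ or $\bbR^d$, given by its spectral representation (de Haan \cite{dH84}, Gin\'e {\it et al.}\ \cite{GHV90})
\begin{equation}\label{eq:rep}
\eta(x)=\bigvee_{i\geq 1}\phi_i(x),\qquad \phi_i=U_iY_i,\qquad x\in\cX.
\end{equation}
Here
\begin{itemize}
\item[-] the $U_i$ are the points of a Poisson process with intensity $u^{-2}\dd u$ on $(0,\infty)$;
\item[-] the $Y_i$ are independent of the $U_i$ and are i.i.d.\ copies of a continuous process $Y\geq 0$, with $\bbE[Y(x)]=1$ for every $x$ and $\bbE[\max_K Y]<\infty$ for every compact $K$.
\end{itemize}

If $\phi_i$ is thought of as the rainfall produced by a storm, one may ask where else the strongest storm at $x$ is the strongest. Dombry and Kabluchko \cite{DK18} call this region the {\it cell} of $x$:
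\[
C(x)=\{y\in\cX;\ \phi_i(x)=\eta(x)\mbox{ and }\phi_i(y)=\eta(y)\mbox{ for some }i\geq 1\}.
\]
Their two main theorems concern stationary fields. The cell $C(x)$ is bounded exactly when the strongest storm at $x$ vanishes at infinity, and it has a positive density exactly when this storm has a positive spatial mean. These are Theorems 19 and 21 in the arXiv version of \cite{DK18}, restated below as Theorems \ref{thm:bounded} and \ref{thm:density}.

The original proofs, which are the only ones we know of, draw on the structure theory of stationary max-stable fields. The proof for boundedness uses the stability of Brown--Resnick stationarity under products \cite{KSdH09}, an integral test for dissipativity \cite{DK17}, and a mixed moving maximum representation for localizable cones. The proof for density uses the description of the positive/null decomposition in \cite{DK17}, the ergodicity of fields generated by null flows \cite{K09,WRS13}, the extremal coefficient criterion for ergodicity, and a stationary spectral process for the positive part. Criteria for dissipativity have since been studied through tail fields, anchoring maps and Palm calculus by Hashorva \cite{H21}, Planini\'c \cite{P21} and Last \cite{L22}.

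The aim of this note is to prove both theorems without these tools. We quote only the Slivnyak--Mecke formula and, for the density theorem, Wiener's ergodic theorem; both are also used in \cite{DK18}. The point is that a storm and its cell are two observations of one orbit in a measure-preserving system. They can therefore be compared directly, and a single argument gives both directions of each theorem.

Several ingredients are borrowed. The use of the Slivnyak--Mecke formula in Lemma \ref{lem:pair} follows \cite{DEM12,DK18}, and the moment bound in Lemma \ref{lem:local} is obtained by an argument of Dombry and Eyi-Minko \cite[Theorem 2.2]{DEM12}. Treating the L\'evy or exponent measure as a measure-preserving system is the approach of Roy \cite{R07} and of Kabluchko and Stoev \cite{KS16}. Lemma \ref{lem:ergodic} is classical ergodic theory. Our contribution is to apply it to the product of the exponent measure and the law of $\eta$.

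Section 2 describes the cell by means of this product measure. Section 3 states the results for stationary fields. The proofs are given in Sections 4 and 5.

\section{Basic properties}

Let $\lambda$ be the counting measure on $\bbZ^d$ or the Lebesgue measure on $\bbR^d$, and let $B_r=[-r,r]^d\cap\cX$. Let $\cF$ be the space of continuous functions $\cX\to[0,\infty)$, with the $\sigma$-algebra generated by the evaluations, and let $\cF_0=\cF\setminus\{0\}$. After zero functions are discarded, $\Phi=\{\phi_i,\ i\geq 1\}$ is a Poisson process on $\cF_0$ whose intensity is the {\it exponent measure}
\[
\mu(A)=\int_0^\infty\bbP[uY\in A]\,u^{-2}\dd u.
\]
If $H:\cF\to[0,\infty]$ is measurable, $H(0)=0$ and $H(uf)=uH(f)$ for all $u>0$, then integration in $u$ gives
\begin{equation}\label{eq:hom}
\mu[H\geq z]=\mu[H>z]=\bbE[H(Y)]/z,\qquad z>0.
\end{equation}
The choice $H(f)=\max_K f$ shows that only finitely many $\phi_i$ exceed a given positive level on a compact set $K$. Hence $\mu$ is $\sigma$-finite and the functions $m_i=\bigvee_{j\neq i}\phi_j$ are a.s.\ continuous.

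Fix $x\in\cX$. By \eqref{eq:hom}, the positive values among the $\phi_i(x)$ form a Poisson process with intensity $z^{-2}\dd z$. Thus a.s.\ exactly one index $i$ satisfies $\phi_i(x)\geq m_i(x)$, and for this index the inequality is strict. We denote the corresponding pair $(\phi_i,m_i)$ by $(\phi^x,m^x)$. Since $\eta=\phi^x\vee m^x$, we have a.s.
\begin{equation}\label{eq:cell}
C(x)=\Gamma(\phi^x,m^x),\quad\mbox{where}\quad \Gamma(f,g)=\{y\in\cX;\ f(y)\geq g(y)\}.
\end{equation}
Let $\cP$ be the law of $\eta$, and put
\[
\cS=\cF_0\times\cF,\qquad \nu=\mu\otimes\cP,\qquad W_x=\{(f,g)\in\cS;\ f(x)\geq g(x)\}.
\]

\begin{lemma}\label{lem:pair}
The law of $(\phi^x,m^x)$ is the restriction of $\nu$ to $W_x$. In particular, $\nu(W_x)=1$.
\end{lemma}

\begin{lemma}\label{lem:local}
There is $\rho>0$ such that $\nu[\Gamma\cap B_\rho\neq\emptyset]<\infty$.
\end{lemma}

\section{The stationary case: boundedness and density}

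From now on $\eta$ is stationary.

\subsection{Preliminaries on the shift action}

The group $\cX$ acts on $\cS$, in a jointly measurable way, by
\[
T_y(f,g)=\big(f(\cdot+y),\,g(\cdot+y)\big).
\]
This action preserves $\nu$. For $\cP$ this is stationarity. For $\mu$ it follows from the standard fact that $\cP$ determines $\mu$. (The values
\[
\mu[f(x_j)>z_j\mbox{ for some }j\leq n]=-\log\bbP[\eta(x_j)\leq z_j\mbox{ for all }j\leq n],\quad z_j>0,
\]
determine, by inclusion--exclusion, the finite measures of the sets $\{f(x_j)>z_j\mbox{ for all }j\leq n\}$. These sets form a generating $\pi$-system, and countably many of them cover $\cF_0$.)

A set or function on $\cS$ is {\it invariant} if it is unchanged by every $T_y$. For a measurable set $V\subset\cS$ and a measurable function $h\geq 0$, define the sojourn time and the averages
\[
\tau_V(s)=\lambda\{y\in\cX;\ T_ys\in V\},\qquad
A_rh(s)=\frac1{\lambda(B_r)}\int_{B_r}h(T_ys)\,\lambda(\dd y).
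\]
The function $\tau_V$ is invariant. So are the lower and upper limits of $A_rh$ as $r\to\infty$, because $B_{r-c}\subset y+B_r\subset B_{r+c}$ for $y\in B_c$ and $\lambda(B_{r+c})/\lambda(B_r)\to1$. By the same volume estimate these limits can be computed along integers $r$, so they are measurable.

\begin{lemma}\label{lem:ergodic}\ 
\begin{enumerate}
\item[i)] Let $V,V'\subset\cS$ have finite measure. For a.e.\ $s\in V\cap V'$, the sojourn time $\tau_V(s)$ is finite if and only if $\tau_{V'}(s)$ is finite.
\item[ii)] Let $E\subset\cS$ be an invariant set of finite measure and let $h\geq0$ be measurable. Then $A_rh$ converges in $[0,\infty]$ a.e.\ on $E$, and the limit is positive a.e.\ on $E\cap\{h>0\}$.
\end{enumerate}
\end{lemma}

Statement i) belongs to the theory of the Hopf decomposition \cite[Chapter 1]{A97}, and its proof is an instance of the mass transport principle \cite{BLPS99}. Statement ii) is a form of the ergodic theorem.

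A {\it cone} is a measurable subset $\cC$ of $\cF_0$ that is stable under multiplication by positive constants. For a cone $\cC$ we set
\[
\eta_\cC(x)=\bigvee_{i\geq1}\phi_i(x)1_{\{\phi_i\in\cC\}},\qquad
\alpha_\cC=\bbE[Y(x)1_{\{Y\in\cC\}}].
\]
By \eqref{eq:hom}, $\alpha_\cC$ is the scale parameter of the Fr\'echet variable $\eta_\cC(x)$. For the four cones $\cF_C,\cF_D,\cF_P,\cF_N$ below, we abbreviate these objects to $\eta_C$, $\alpha_C$, and so on.

\subsection{Boundedness of cells}

As in \cite{DK18}, the conservative/dissipative decomposition $\eta=\eta_C\vee\eta_D$ is defined by the cones
\[
\cF_D=\Big\{f\in\cF_0;\ \lim_{y\to\infty}f(y)=0\Big\},\qquad \cF_C=\cF_0\setminus\cF_D.
\]

\begin{theorem}[Dombry and Kabluchko]\label{thm:bounded}
For every $x\in\cX$, up to null sets,
\begin{align*}
\{C(x)\mbox{ is bounded}\}&=\{\eta_D(x)>\eta_C(x)\},\\
\{C(x)\mbox{ is unbounded}\}&=\{\eta_C(x)>\eta_D(x)\}.
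\end{align*}
\end{theorem}

\subsection{Asymptotic density of cells}

For $f\in\cF$ and a measurable set $G\subset\cX$, let
\[
M(f)=\liminf_{r\to\infty}\frac1{\lambda(B_r)}\int_{B_r}f\,\dd\lambda,\qquad
\delta^-(G)=\liminf_{r\to\infty}\frac{\lambda(G\cap B_r)}{\lambda(B_r)}.
\]
When the second lower limit is a limit, it is denoted by $\delta(G)$; writing $\delta(G)>0$ includes the assertion that this limit exists. The positive and null components $\eta_P$ and $\eta_N$ are defined, again as in \cite{DK18}, by
\begin{align*}
\cF_P&=\{f\in\cF_0;\ M(f)>0\mbox{ and the lower limit defining $M(f)$ is a limit}\},\\
\cF_N&=\{f\in\cF_0;\ M(f)=0\}.
\end{align*}

\begin{theorem}[Dombry and Kabluchko]\label{thm:density}
Almost surely $\Phi\subset\cF_P\cup\cF_N$, so that $\eta=\eta_P\vee\eta_N$. For every $x\in\cX$, up to null sets,
\begin{align*}
\{\delta(C(x))>0\}&=\{\eta_P(x)>\eta_N(x)\},\\
\{\delta^-(C(x))=0\}&=\{\eta_N(x)>\eta_P(x)\}.
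\end{align*}
\end{theorem}

The first assertion is imported in \cite{DK18} from \cite{DK17}. Here it comes out of the same argument as the rest.

\begin{corollary}\label{cor:prob}
The cell $C(x)$ is bounded with probability $\alpha_D$ and unbounded with probability $\alpha_C$. Moreover, $\bbP[\delta(C(x))>0]=\alpha_P$ and $\bbP[\delta^-(C(x))=0]=\alpha_N$.
\end{corollary}

\begin{remark}
The averages $A_rh$ of an integrable function converge a.e.\ even when the invariant measure is only $\sigma$-finite \cite[Chapter 6]{K85}. Applied to $h=1_{W_0}$, this shows that $\delta(\Gamma)$ exists $\nu$-a.e. By Lemma \ref{lem:pair}, $C(x)$ therefore has a density a.s., and $\delta^-$ can be replaced by $\delta$ in Theorem \ref{thm:density}. This refinement is not used below.
\end{remark}

\section{Proofs for Section 2}

\begin{proof}[Proof of Lemma \ref{lem:pair}]
The Slivnyak--Mecke formula \cite[Chapter 4]{LP18} states that
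\[
\bbE\sum_{\phi\in\Phi}F(\phi,\Phi\setminus\{\phi\})=\int\bbE[F(f,\Phi)]\,\mu(\dd f)
\]
for measurable $F\geq0$. Exactly one of the pairs $(\phi_i,m_i)$ lies in $W_x$. Hence, for measurable $A\subset\cS$,
\[
\bbP[(\phi^x,m^x)\in A]=\bbE\sum_{i\geq1}1_{A\cap W_x}(\phi_i,m_i)=\nu(A\cap W_x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:local}]
As $\rho\downarrow0$, $\min_{B_\rho}Y$ increases to $Y(0)$. We can thus choose $K=B_\rho$ with $a=\bbE[\min_KY]>0$. If $\min_K\eta<1/t$, then no $\phi_i$ satisfies $\min_K\phi_i\geq1/t$, an event of probability $\mathrm e^{-at}$ by \eqref{eq:hom}. Integrating over $t>0$ gives $\bbE[1/\min_K\eta]\leq1/a$. Using \eqref{eq:hom} once more,
\[
\nu[\Gamma\cap K\neq\emptyset]\leq\nu\big[\max_Kf\geq\min_Kg\big]
=\bbE\big[\max_KY\big]\,\bbE\big[1/\min_K\eta\big]<\infty.\qedhere
\]
\end{proof}

\section{Proofs for Section 3}

\subsection{Proof of Lemma \ref{lem:ergodic}}

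\begin{proof}
\textit{i)} For $n\geq1$, the set $E=\{\tau_V\leq n\}$ is invariant. By Tonelli's theorem and the invariance of $\nu$,
\begin{align*}
\int_{E\cap V}\tau_{V'}\,\dd\nu
&=\int_\cX\nu(E\cap V\cap T_y^{-1}V')\,\lambda(\dd y)\\
&=\int_\cX\nu(E\cap T_{-y}^{-1}V\cap V')\,\lambda(\dd y)
=\int_{E\cap V'}\tau_V\,\dd\nu\leq n\,\nu(V')<\infty.
\end{align*}
So $\tau_{V'}<\infty$ a.e.\ on $V\cap\{\tau_V<\infty\}$. The converse follows by symmetry.

\medskip\noindent
\textit{ii)} We may assume $\nu(E)>0$ and normalize $\nu$ to a probability on $E$. Let $h^*=\bbE[h\mid\cI]$, where $\cI$ is the $\sigma$-algebra of invariant sets. Wiener's ergodic theorem (\cite{W39}, \cite[Chapter 6]{K85}) states that, for a measurable action of $\bbZ^d$ or $\bbR^d$ preserving a probability measure, $A_rh\to h^*$ a.e.\ whenever $h$ is integrable. This extends to all $h\geq0$: use $h1_{\{h^*\leq n\}}$ on the set $\{h^*<\infty\}$, and the lower bounds $h\wedge n$ on the set $\{h^*=\infty\}$. Finally, $h$ has integral zero over $\{h^*=0\}$, so $h^*>0$ a.e.\ on $\{h>0\}$.
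\end{proof}

\subsection{Proofs of Theorems \ref{thm:bounded} and \ref{thm:density}}

If $\cC$ and $\cC'$ are disjoint cones whose union a.s.\ contains $\phi^x$, then the strict inequality $\phi^x(x)>m^x(x)$ gives
\begin{equation}\label{eq:winner}
\{\eta_\cC(x)>\eta_{\cC'}(x)\}=\{\phi^x\in\cC\}\quad\mbox{up to a null set}.
\end{equation}
In view of \eqref{eq:cell} and Lemma \ref{lem:pair}, the task is therefore to compare $f$ with $\Gamma=\Gamma(f,g)$ for $\nu$-a.e.\ $(f,g)\in W_x$. We may take $x=0$, since $T_x$ maps $W_x$ onto $W_0$ and preserves both $\nu$ and the properties being compared. Note that $f(0)\geq g(0)>0$ a.e.\ on $W_0$.

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
Take $K=B_\rho$ from Lemma \ref{lem:local}. The sets
\[
V=\{\Gamma\cap K\neq\emptyset\},\qquad V_n=\big\{\max_Kf\geq1/n\big\},\quad n\geq1,
\]
have finite $\nu$-measure, by that lemma and \eqref{eq:hom}. Since $K=-K$, their sojourn times are
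\[
\tau_V=\lambda(\Gamma+K),\qquad \tau_{V_n}=\lambda(\{f\geq1/n\}+K).
\]
A closed set $G\subset\cX$ is bounded if and only if $\lambda(G+K)<\infty$, because for unbounded $G$ the set $G+K$ contains infinitely many disjoint translates of $K$.

Almost every $(f,g)\in W_0$ lies in $V\cap V_n$ for all $n\geq1/f(0)$. By Lemma~\ref{lem:ergodic}~i), for a.e.\ such pair and each such $n$,
\[
\Gamma\mbox{ is bounded}\quad\Longleftrightarrow\quad\{f\geq1/n\}\mbox{ is bounded}.
\]
The sets on the right are bounded for all large $n$ exactly when $f\in\cF_D$. Thus $C(x)$ is bounded if and only if $\phi^x\in\cF_D$, almost surely, and \eqref{eq:winner} gives both identities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
Let $h_1=1_{W_0}$ and $h_2(f,g)=f(0)$. Then
\[
A_rh_1=\frac{\lambda(\Gamma\cap B_r)}{\lambda(B_r)},\qquad
A_rh_2=\frac1{\lambda(B_r)}\int_{B_r}f\,\dd\lambda.
\]
Since $\nu(W_y)=1$ and $\bbE[Y(y)]=1$ for every $y$, Fatou's lemma yields
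\[
\int\delta^-(\Gamma)\,\dd\nu\leq1,\qquad \bbE[M(Y)]\leq1.
\]
By Markov's inequality and \eqref{eq:hom}, the invariant set
\[
E_n=\{\delta^-(\Gamma)\geq1/n\}\cup\{M(f)\geq1/n\}
\]
has $\nu$-measure at most $2n$. Put $E=\bigcup_{n\geq1}E_n$.

Outside $E$ we have $\delta^-(\Gamma)=0$ and $f\in\cF_N$, by definition. On $E$, Lemma~\ref{lem:ergodic}~ii) applied to each $E_n$ shows that $A_rh_1$ and $A_rh_2$ converge a.e. The second limit is $M(f)$, which is finite a.e.\ because $M(Y)<\infty$ a.s. In particular $f\in\cF_P\cup\cF_N$ for $\mu$-a.e.\ $f$, which is the first assertion.

As $h_1$ and $h_2$ are positive a.e.\ on $W_0$, the same lemma shows that both limits are positive a.e.\ on $E\cap W_0$. Hence a.e.\ $(f,g)\in W_0$ satisfies one of the two exclusive alternatives
\[
\delta(\Gamma)>0\mbox{ and }f\in\cF_P,\qquad\mbox{or}\qquad
\delta^-(\Gamma)=0\mbox{ and }f\in\cF_N.
\]
Both identities now follow from \eqref{eq:winner}.
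\end{proof}

\subsection{Proof of Corollary \ref{cor:prob}}

\begin{proof}
For any cone $\cC$, Lemma \ref{lem:pair} and \eqref{eq:hom} give
\[
\bbP[\phi^x\in\cC]=\nu\big[f(x)1_\cC(f)\geq g(x)\big]=\alpha_\cC\,\bbE[1/\eta(x)]=\alpha_\cC,
\]
since $1/\eta(x)$ is standard exponential. Combine this with \eqref{eq:winner} and the two theorems.
\end{proof}

\end{document}
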